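\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{assumption}{Assumption}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\boldsymbol{1}}

\begin{document}
\title{Orthogonal Branches for Fixed Effects Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kline (2025) communicates the uncertainty in two-way fixed effects estimates by publishing \textit{branches}, which are unbiased estimates built from edge-disjoint spanning trees of a network. A network with edge connectivity $\lambda$ may contain only $\lfloor\lambda/2\rfloor$ such trees. I construct $\lambda$ branches whose products have the same expectations as products of independent estimates, and I show that $\lambda$ is the maximum. When deleting a few edges cannot remove most of the information in the sample, these branches estimate every polynomial of degree at most $\lambda$ with variance within a constant factor of a Gaussian oracle's. No unbiased method can dispense with this condition. I also determine which functions of the effects are estimable and when fully independent branches exist. In the Veneto data, the number of firms with four branches rises from 3,128 to 11,145.
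\end{abstract}

\section{Introduction}

Published fixed effects are increasingly used as data by researchers who cannot see the records behind them. These users need to separate dispersion in the effects from estimation error. With tens of thousands of effects and noise of unknown form, a column of standard errors does not allow them to do so.

Kline (2025) offers a remedy for the worker--firm model of Abowd, Kramarz, and Margolis (1999), henceforth AKM. His Proposition 1 shows that if the network of worker moves contains $M$ edge-disjoint spanning trees, then the least squares estimator is a matrix-weighted average of $M$ independent unbiased estimates. These branches deliver unbiased estimates of sampling variances and of the first $M$ moments of the firm effects. The tree requirement is costly. By the theorem of Nash-Williams (1961) and Tutte (1961), edge connectivity $\lambda$ guarantees $\lfloor\lambda/2\rfloor$ trees, and large regular graphs contain no more. In Kline's application, fourth moments can be estimated for only 4\% of the firms. Trees are also noisy, since they compare any two firms along a single path.

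This paper removes the tree requirement. Variance and moment calculations need only that products of entries from distinct branches have the right expectations. I call branches with this property \textit{orthogonal}. Theorem \ref{thm:main} shows that $M$ orthogonal branches exist if and only if the firms of interest are $M$-edge-connected. The construction is explicit, and each branch averages to the full-sample estimator over the random signs used to build it.

Unbiasedness would be of little use if the branches were very noisy. Theorem \ref{thm:precision} bounds the variance of any polynomial statistic computed from a single set of $M$ branches. The bound is a multiple of the variance achieved by an oracle facing Gaussian noise of known scale. The multiple depends only on $M$ and on the share $\delta$ of information that is sure to survive the deletion of $M-1$ edges. A lower bound shows that every unbiased method deteriorates as $\delta\to0$. One consequence is that skewness and kurtosis can be estimated at rate $J^{-1/2}$ on networks of $J$ firms with bounded degrees.

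One might hope for $\lambda$ branches that are fully independent. Theorem \ref{thm:indep} settles this question. With unrestricted noise, no procedure, however nonlinear or randomized, produces more independent branches than there are edge-disjoint trees connecting the target firms. With bounded outcomes, $\lambda$ independent and identically distributed branches exist.

The closest precedent other than Kline (2025) is Kline, Saggio, and S\o lvsten (2020), henceforth KSS. Their Lemma 1 shows that all quadratic forms in regression coefficients are estimable exactly when every leverage is below one, which is the degree-two case of the threshold found here. Anatolyev and S\o lvsten (2023) and Koles\'ar et al.\ (2026) leave out three observations or clusters to estimate the variance of a quadratic form. Equation \eqref{eq:seq} below iterates the leave-out idea of these papers. What I add is a compression of all such estimators, of any degree, into $M$ publishable vectors, together with the variance bound and the converses. The random signs are borrowed from the wild bootstrap (Wu, 1986).

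A second precedent is work on splitting data. Chen, Deb, and Ignatiadis (2026) balance Kline's branches by sharing the leftover edges between them, but still start from disjoint trees. Data thinning (Dharamshi et al., 2025) splits a single observation into independent pieces when its distribution lies in a suitable known family.

Section \ref{sec:uses} previews the uses of orthogonal branches and Section \ref{sec:model} sets out the model. Section \ref{sec:build} builds the branches and Section \ref{sec:precision} studies their precision. Section \ref{sec:limits} describes what no method can do. Section \ref{sec:veneto} returns to the Veneto network.

\section{Branches without independence}\label{sec:uses}

Let $\psi_S$ be a vector of target effects and $\hat\psi$ its least squares estimator, computed from data $y$. Call $\hat\psi_1,\dots,\hat\psi_M$ \textit{orthogonal branches} if
\begin{equation}\label{eq:orth}
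\E\Big[\bigotimes_{b\in B}\hat\psi_b\Big]=\psi_S^{\otimes|B|}\qquad\text{for every nonempty }B\subseteq[M]=\{1,\dots,M\}.
\end{equation}
That is, the expected product of one entry from each of several branches is the product of the corresponding effects. Equivalently, $\E[\bigotimes_{b\in B}(\hat\psi_b-\psi_S)]=0$ for every nonempty $B$. Independent unbiased estimates are orthogonal. The branches built below also satisfy $\E[\hat\psi_b\mid y]=\hat\psi$, which takes the place of Kline's linear decomposition. Publishing them alongside $\hat\psi$ supports two tasks.

\bigskip
1. \textbf{Sampling variances}

For $M\ge2$, set
\[
\hat\Sigma=-\frac{1}{M(M-1)}\sum_{a\ne b}(\hat\psi_a-\hat\psi)(\hat\psi_b-\hat\psi)'.
\]
Since $\E[\hat\psi_b\mid y]=\hat\psi$, each summand has expectation $\E[\hat\psi_a\hat\psi_b']-\E[\hat\psi\hat\psi']=-\V[\hat\psi]$. Hence $\hat\Sigma$ is unbiased for $\V[\hat\psi]$. This takes $M+1$ published columns, compared with $3M$ in Kline's proposal.

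\bigskip
2. \textbf{Moments and other polynomials}

For a polynomial $\theta$ of degree at most $M$, define
\begin{equation}\label{eq:polar}
\hat\theta=\sum_{j=0}^M\frac1{j!}\binom Mj^{-1}\sum_{|B|=j}\Big\langle\nabla^j\theta(z),\ \bigotimes_{b\in B}(\hat\psi_b-z)\Big\rangle .
\end{equation}
The right side does not depend on $z$. It is the polar form of $\theta$: the unique symmetric function of $M$ vectors that is affine in each and equals $\theta$ when they coincide. Taking $z=0$ gives a formula for computation, while taking $z=\psi_S$ shows that $\E[\hat\theta]=\theta(\psi_S)$. The leading example is the central moment
\[
\mu_\ell=\sum_j\omega_j(\psi_j-\omega'\psi)^\ell,
\]
where the nonnegative weights $\omega_j$ sum to one. In this case \eqref{eq:polar} is Kline's formula for $\hat\mu_\ell$.

\bigskip
Kline's third task, shrinkage, needs more than \eqref{eq:orth}. It is addressed at the end of Section \ref{sec:limits}.

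\section{The AKM model and its graph}\label{sec:model}

The mobility network is a connected graph $G=(V,E)$ whose vertices $V=[J]$ are firms. Each of its $n$ edges has an orientation and an outcome $y_e$, the average wage change of the workers moving along it, signed according to that orientation. Parallel edges are allowed, so an edge can also be a single mover. Normalize $\psi_1=0$ and collect the other firm effects in $\psi\in\R^{J-1}$. Define $x_e$ so that $x_e'\psi$ is the effect at the head of $e$ minus the effect at its tail.

\begin{assumption}[Independent edges]\label{ass}
The outcomes $\{y_e\}$ are mutually independent, have finite moments of all orders, and satisfy $\E[y_e]=x_e'\psi$.
\end{assumption}

This is Kline's dyad independence model with moments assumed finite. Theorem \ref{thm:main} uses only $M$ moments and Theorem \ref{thm:precision} only $2M$. An estimator may use random numbers that are independent of $y$. It is \textit{unbiased} if it has the correct mean for every $\psi$ and every distribution obeying Assumption \ref{ass}.

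Fix a target set $S\subseteq V$ containing firm 1 and at least one other firm. Let $\psi_S=R\psi$ select the effects of the firms in $S\setminus\{1\}$. For $U\subseteq V$, write $\partial U$ for the set of edges with exactly one end in $U$, and $\one_U$ for the indicator vector of $U$. The edge connectivity of the target set is
\[
\lambda(S)=\min\{|\partial U|:\ 1\notin U,\ U\cap S\ne\emptyset\},
\]
the fewest edges whose removal separates two of its firms. Let $\tau(S)$ be the largest number of edge-disjoint trees in $G$ that each contain $S$. Clearly $\tau(S)\le\lambda(S)$. Both quantities allow paths through firms outside $S$.

Fix weights $w_e>0$, such as mover counts. For $A\subseteq E$, define
\[
L_{-A}=\sum_{e\notin A}w_ex_ex_e',\qquad c_e(A)=1\{e\notin A\}\,w_eRL_{-A}^{+}x_e,
\]
where $+$ denotes the Moore--Penrose inverse. Write $L=L_{-\emptyset}$. The least squares estimator that omits the edges in $A$ is $\hat\psi_{-A}=\sum_ec_e(A)y_e$, and $\hat\psi=\hat\psi_{-\emptyset}$. If $|A|<\lambda(S)$, then $S$ stays connected without $A$, so the rows of $R$ lie in the range of $L_{-A}$. It follows that
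\begin{equation}\label{eq:unb}
\sum_ec_e(A)\,x_e'\psi=\psi_S\qquad\text{whenever }|A|<\lambda(S).
\end{equation}

Most of the converse results rest on a device that goes back to Halmos (1946). A polynomial is \textit{multi-affine} if it has degree at most one in each variable.

\begin{lem}\label{lem:two}
Fix numbers $K_e>0$. Suppose an estimator has mean $\theta(\psi)$ whenever Assumption \ref{ass} holds with $y_e\in\{-K_e,K_e\}$ for all $e$. Let $q$ be the multi-affine polynomial that equals its conditional mean given $y$ at these $2^n$ points. Then $\theta(\psi)=q((x_e'\psi)_{e\in E})$ on the region where $|x_e'\psi|\le K_e$ for all $e$. In particular, on this region $\theta$ is a polynomial whose degree along the direction $\one_U$ is at most $|\partial U|$, for every $U\subseteq V\setminus\{1\}$.
\end{lem}
\begin{proof}
Every $\psi$ in the region is compatible with some such distribution, and independence gives $\E[q(y)]=q(\E[y])$. Replacing $\psi$ by $\psi+t\one_U$ changes only the arguments of $q$ that belong to $\partial U$.
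\end{proof}

\section{Building branches from signs}\label{sec:build}

Consider first $M=2$. Draw a fair random sign $\eta_e$ for each edge and put
\[
\hat\psi_1=\sum_e(1+\eta_e)\,c_e(\emptyset)y_e,\qquad
\hat\psi_2=\hat\psi+\sum_e\eta_e\big(\hat\psi_{-\{e\}}-\hat\psi\big).
\]
The first branch doubles the contributions of a random half of the edges and drops the rest. The second perturbs $\hat\psi$ by its jackknife differences, using the same signs. Averaging over the signs gives
\[
\E[\hat\psi_1\hat\psi_2'\mid y]=\sum_ec_e(\emptyset)y_e\,\hat\psi_{-\{e\}}',
\]
which is the KSS estimator of $\psi_S\psi_S'$. Each edge is in effect removed from the second branch whenever it appears in the first, although no subsample is ever required to be connected.

The general construction repeats this arrangement for every pair of branches. Draw independent fair signs $\eta^{ab}_e$ for all $1\le a<b\le M$ and $e\in E$. For a function $g$ on subsets of $E$, define
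\[
(D_fg)(A)=g(A\cup\{f\})-g(A).
\]
The operators $D_f$ commute, and $1+D_f$ adds the edge $f$ to the omitted set. Now let
\begin{equation}\label{eq:branch}
\hat\psi_b=\sum_eh^b_e\,y_e\Big[\prod_{a<b}\Big(1+\sum_f\eta^{ab}_fD_f\Big)c_e\Big](\emptyset),
\qquad h^b_e=\prod_{d>b}\big(1+\eta^{bd}_e\big).
\end{equation}
Given the signs, $\hat\psi_b$ is linear in $y$. It involves only regressions that omit at most $b-1$ edges.

\begin{thm}\label{thm:main}
There exist $M$ orthogonal branches for $\psi_S$ if and only if $M\le\lambda(S)$. When $M\le\lambda(S)$, the vectors \eqref{eq:branch} are orthogonal and satisfy $\E[\hat\psi_b\mid y]=\hat\psi$.
\end{thm}

\begin{proof}
Suppose $M\le\lambda(S)$ and fix $B=\{b_1<\dots<b_\ell\}$. Condition on $y$ and expand $\bigotimes_{b\in B}\hat\psi_b$ as a sum over the edges $(e_b)_{b\in B}$ chosen from the outer sums in \eqref{eq:branch}. In each term, the family of signs $\eta^{ab}$ enters at most twice. It enters through the scalar $1+\eta^{ab}_{e_a}$ if $a\in B$, and through the operator $1+\sum_f\eta^{ab}_fD_f$ acting on $c_{e_b}$ if $b\in B$.

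Distinct families are independent, so they can be averaged out one at a time. If only one of the two factors is present, its mean is the identity. If both are present, their product has mean
\[
\E\Big[(1+\eta^{ab}_{e_a})\Big(1+\sum_f\eta^{ab}_fD_f\Big)\Big]=1+D_{e_a},
\]
which adds $e_a$ to the set omitted by branch $b$. Relabeling $e_{b_i}$ as $e_i$, we obtain
\begin{equation}\label{eq:seq}
\E\Big[\bigotimes_{b\in B}\hat\psi_b\ \Big|\ y\Big]=\sum_{e_1,\dots,e_\ell}\ \bigotimes_{i=1}^{\ell}c_{e_i}(\{e_1,\dots,e_{i-1}\})\,y_{e_i}.
\end{equation}
The case $\ell=1$ gives $\E[\hat\psi_b\mid y]=\hat\psi$.

Terms of \eqref{eq:seq} with a repeated edge vanish, because $c_e(A)=0$ for $e\in A$. Taking expectations therefore replaces each $y_{e_i}$ by $x_{e_i}'\psi$. By \eqref{eq:unb}, summing over $e_\ell$ turns the last factor into $\psi_S$, whatever the other edges are. Summing next over $e_{\ell-1}$, and so on, proves \eqref{eq:orth}.

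Conversely, take $U$ attaining $\lambda(S)$ and a firm $j\in U\cap S$. The product of the entries for firm $j$ in $M$ orthogonal branches is unbiased for $\psi_j^M$. This polynomial has degree $M$ along $\one_U$, so $M\le|\partial U|$ by Lemma \ref{lem:two}.
\end{proof}

The theorem also settles which firms to keep. The largest possible target sets are the classes of firms that cannot be separated by fewer than $M$ edges. These are found by thresholding a Gomory--Hu tree, as in Kline's pruning step. Kline asks how to search the subgraphs lying between successive connectivity levels for additional trees. For the tasks of Section \ref{sec:uses} that search is unnecessary, since any set of firms connected by $M$ disjoint subsamples already lies inside one class.

The graph structure is not essential. Theorem \ref{thm:main} holds for arbitrary regressors $x_e$ of full rank if $\lambda$ is defined as the fewest observations whose deletion leaves $R\psi$ unidentified. In the converse, replace $\one_U$ by a vector $v$ with $Rv\ne0$ that is orthogonal to all the remaining $x_e$. The proof of Theorem \ref{thm:precision} below carries over unchanged. The gain can then exceed a factor of two. A design with $p\ge M$ columns and $p+M-1$ rows in general position has $M$ orthogonal branches, yet it cannot be split into even two identifying subsamples.

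\section{Precision}\label{sec:precision}

In this section $S=V$ and $M\le\lambda(V)$. Let $\delta\in(0,1]$ be the largest number such that
\[
L_{-A}\succeq\delta L\qquad\text{for all }|A|\le M-1.
\]
When $M=2$, $\delta$ is one minus the largest leverage.

As a benchmark, imagine an oracle who knows that the errors $\sqrt{w_e}(y_e-x_e'\psi)$ are independent $N(0,s^2)$ and knows $s$. For the oracle, $\hat\psi\sim N(\psi,s^2L^{-1})$ is complete and sufficient. Expanding in Hermite polynomials, the best unbiased estimator of a polynomial $\theta$ has variance
\[
\mathcal V(\theta,\psi,s)=\sum_{j\ge1}\frac{s^{2j}}{j!}\,\|\nabla^j\theta(\psi)\|_L^2 .
\]
Here $\|T\|_L^2$ is the sum of squared entries of the array $T$ after $L^{-1/2}$ is applied to each index.

\begin{thm}\label{thm:precision}
(a) There is a constant $C$, depending only on $M$, with the following property. If $\E[(\sqrt{w_e}\,y_e)^{2M}]\le s^{2M}$ for every edge, then for every polynomial $\theta$ of degree at most $M$, the estimator \eqref{eq:polar} computed from one draw of \eqref{eq:branch} satisfies
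\[
\V[\hat\theta]\le C\delta^{-C}\,\mathcal V(\theta,\psi,s).
\]
(b) On every network there is a polynomial $\theta$ of degree $M$ such that, when $\psi=0$ and $\sqrt{w_e}\,y_e=\pm s$ with equal probability, every unbiased estimator of $\theta$ has variance at least $\mathcal V(\theta,0,s)/(M\delta)$.
\end{thm}

The variance in (a) includes the randomness of the signs. For fixed $M$, the two parts show that oracle precision up to a constant factor is attainable along a sequence of networks exactly when $\delta$ stays away from zero.

\begin{proof}
Replace $y_e$ by $\sqrt{w_e}\,y_e/s$, $x_e$ by $\sqrt{w_e}L^{-1/2}x_e$, and $\psi$ by $L^{1/2}\psi/s$. The branches transform in the same way as $\psi$, so we may assume $w_e=1$, $L=I$, and $s=1$.

(a) Lemma \ref{lem:chaos} in the Appendix shows that
\[
\E\Big\langle T,\bigotimes_{b\in B}(\hat\psi_b-\psi)\Big\rangle^2\le C\delta^{-C}\|T\|^2
\]
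for every nonempty $B$ and every array $T$ of order $|B|$. Apply this to each term of \eqref{eq:polar} with $z=\psi$, and use the triangle inequality.

(b) Choose $A$ with $|A|\le M-1$ and a unit vector $v$ with $v'L_{-A}v=\delta$. Put $z_e=x_e'v$, so that $\sum_ez_e^2=1$ and $\sum_{e\notin A}z_e^2=\delta$. Take $\theta(\psi)=(v'\psi)^M$, for which $\mathcal V(\theta,0,1)=M!$.

Given an unbiased estimator, let $q(y)=\sum_{F\subseteq E}q_F\prod_{e\in F}y_e$ be the polynomial of Lemma \ref{lem:two} with $K_e=1$. Setting $\psi=tv$ and comparing coefficients of $t^M$ gives
\[
\sum_{|F|=M}q_F\prod_{e\in F}z_e=1.
\]
Every set of $M$ edges contains one outside $A$, so $\sum_{|F|=M}\prod_{e\in F}z_e^2\le\delta/(M-1)!$. By Cauchy--Schwarz, $\sum_{|F|=M}q_F^2\ge(M-1)!/\delta$. Under the stated distribution, the variance of the estimator is at least $\V[q(y)]=\sum_{F\ne\emptyset}q_F^2$.
\end{proof}

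The scale $s$ in part (a) bounds the wage changes themselves, including their means. The comparison with the oracle is therefore informative when the signal on a single edge is not much larger than its noise. This restriction is also unavoidable. Consider a cyclically oriented triangle with edge means $m_1+m_2+m_3=0$, and let $\theta=(m_1-m_2)^2$. Holding two outcomes fixed and varying the distribution of the third shows that the conditional mean of any unbiased estimator is multi-affine. It must then equal
\[
-4y_1y_2-y_1y_3-y_2y_3+c\,(y_1+y_2+y_3)
\]
for some constant $c$. At $m=(t,t,-2t)$ with unit noise variances, its variance is at least $(c-2t)^2$. The oracle's variance does not depend on $t$.

Trees obey no bound like (a). On the complete graph with unit weights and noise variance $\sigma^2$, a tree estimates every difference of firm effects with variance at least $\sigma^2$. The full sample achieves $2\sigma^2/J$, and $\delta\ge1-2(M-1)/J$. Theorem \ref{thm:precision} also applies to very sparse networks.

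\begin{cor}\label{cor:rate}
Let $G$ be $M$-edge-connected with unit weights, degrees at most $d$, and second smallest Laplacian eigenvalue at least $\gamma>0$. Suppose $|\psi_j|\le K$ for all $j$ and $\E[y_e^{2M}]\le s^{2M}$ for all $e$. Then the equally weighted moment estimators satisfy $\V[\hat\mu_\ell]\le C'/J$ for $2\le\ell\le M$, where $C'$ depends only on $(M,d,\gamma,K,s)$.
\end{cor}
\begin{proof}
Every $U$ with $0<|U|\le J/2$ has $|\partial U|\ge\max\{M,\gamma|U|/2\}$. Deleting $M-1$ edges leaves at least $|\partial U|/M\ge\gamma|U|/(2M)$ of these edges. Cheeger's inequality says that a graph with edge expansion $h$ and degrees at most $d$ has second eigenvalue at least $h^2/(2d)$. The remaining graph thus has second eigenvalue at least $\gamma'=\gamma^2/(8M^2d)$. For a vector $v$ of firm effects with mean $\bar v$, the deleted edges contribute at most $2M\|v-\bar v\one\|^2$ to $v'Lv$. Hence $\delta\ge\gamma'/(\gamma'+2M)$.

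For $j\le\ell$, the derivative $\nabla^j\mu_\ell(\psi)$ is obtained by applying the centering map $v\mapsto v-\bar v\one$ to each index of a diagonal array with $J$ entries, each at most $\ell!\,(2K)^{\ell-j}/J$ in size. Since $\|v-\bar v\one\|^2\le v'Lv/\gamma$, we have $\|\nabla^j\mu_\ell(\psi)\|_L^2\le(\ell!)^2(2K)^{2(\ell-j)}\gamma^{-j}/J$. Now apply Theorem \ref{thm:precision}(a).
\end{proof}

For example, take a 3-edge-connected expander in which each of $J>4$ firms has three edges. It has too few edges for two disjoint spanning trees, so tree packing yields no moment estimates at all. Three orthogonal branches estimate $\mu_2$ and $\mu_3$ without bias at rate $J^{-1/2}$.

\section{The limits of branching}\label{sec:limits}

\subsection{Which functions can be estimated?}

The necessary condition of Lemma \ref{lem:two} is also sufficient. The algebra behind this is known from the theory of power ideals (Postnikov, Shapiro, and Shapiro, 1999; Ardila and Postnikov, 2010; Holtz and Ron, 2011). I reproduce the deletion and contraction argument for completeness.

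\begin{prop}\label{prop:est}
A function $\theta(\psi)$ has an unbiased estimator if and only if it is a polynomial whose degree along $\one_U$ is at most $|\partial U|$ for every $U\subseteq V\setminus\{1\}$.
\end{prop}
\begin{proof}
Necessity follows from Lemma \ref{lem:two} on letting the $K_e$ grow, because the resulting polynomials all agree near $\psi=0$.

For sufficiency, extend $\theta$ to $\R^V$ by invariance to adding a constant. The degree condition then holds for all $U\subseteq V$. I claim that, on any graph, a polynomial with this property is a linear combination of products $\prod_{e\in F}x_e'\psi$ with $F\subseteq E$. Each such product has the unbiased estimator $\prod_{e\in F}y_e$.

Use induction on the number of edges, discarding loops. With no edges, $\theta$ is constant in every coordinate. Otherwise pick an edge $e$. The restriction of $\theta$ to the hyperplane $x_e'\psi=0$ satisfies the degree condition for the graph with $e$ contracted. It therefore agrees there with a combination $g$ of products that avoid $e$. Hence $\theta-g=(x_e'\psi)\,r$ for a polynomial $r$. The difference $\theta-g$ satisfies the degree condition for $G$, and degrees along $\one_U$ add under multiplication. Thus $r$ satisfies the condition for the graph with $e$ deleted, and is also a combination of products that avoid $e$.
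\end{proof}

\begin{cor}\label{cor:mom}
Let the weights $\omega$ have support $S$, and let $\ell\ge2$. If $\ell$ is odd, suppose that no set of firms has weight exactly $1/2$. Then $\mu_\ell$ has an unbiased estimator if and only if $\lambda(S)\ge\ell$. If such an estimator has finite variance, that variance has an unbiased estimator if and only if $\lambda(S)\ge2\ell$.
\end{cor}
\begin{proof}
If $U\cap S=\emptyset$, then $\mu_\ell$ is constant along $\one_U$. Otherwise $U\not\ni1$ has weight $\pi\in(0,1)$, and the coefficient of $t^\ell$ in $\mu_\ell(\psi+t\one_U)$ is $\pi(1-\pi)^\ell+(1-\pi)(-\pi)^\ell\ne0$. So $\mu_\ell$ has degree $\ell$ along $\one_U$, and $\mu_\ell^2$ has degree $2\ell$. Finally, $\V[\hat\mu_\ell]=\E[\hat\mu_\ell^2]-\mu_\ell^2$ is estimable exactly when $\mu_\ell^2$ is.
\end{proof}

In particular, an unbiased estimate of the sampling variance of $\hat\mu_2$ requires that the target firms remain connected after any three edges are removed.

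\subsection{When can branches be independent?}

\begin{thm}\label{thm:indep}
(a) There exist $M$ mutually independent unbiased estimators of $\psi_S$ if and only if $M\le\tau(S)$.

(b) Restrict the model to distributions with $|y_e|\le K$ for a known $K>0$. Then there exist $M$ mutually independent unbiased estimators of $\psi_S$ if and only if $M\le\lambda(S)$. They can be chosen to be identically distributed.
\end{thm}

\begin{proof}
(a) Disjoint trees give independent estimators. Conversely, let $Z_1,\dots,Z_M$ be independent and unbiased under every distribution in the model.

First, they remain independent under every finitely supported product distribution of $y$. To see this, replace each marginal $F_e$, with mean $m_e$, by the mixture that puts weight $1-\varepsilon$ on $F_e$ and weight $\varepsilon$ on the point $-(1-\varepsilon)m_e/\varepsilon$. The new distribution obeys Assumption \ref{ass} with $\psi=0$. It converges to the original in total variation as $\varepsilon\to0$, and independence of the $Z_b$ passes to the limit.

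Let $E_b$ be the set of edges $e$ such that the conditional law of $Z_b$ given $y$ differs at some two points that differ only in $y_e$. Suppose $e\in E_a\cap E_b$ with $a\ne b$. Take a finite product set containing such a pair of points for $Z_a$ and such a pair for $Z_b$. Take events $\{Z_a\in H_a\}$ and $\{Z_b\in H_b\}$ whose conditional probabilities differ within the respective pairs. Parametrize the product distributions on this set by their marginal probabilities, dropping one for each edge. The probabilities of the two events are polynomials of degree exactly one in the parameters of edge $e$, so their product has degree two in those parameters. But the product equals the probability of the intersection, which has degree at most one. This contradiction shows that the sets $E_b$ are disjoint.

The conditional law of $Z_b$ depends only on $(y_e)_{e\in E_b}$, as one sees by changing the other coordinates one at a time. If $E_b$ did not connect $S$, some $U$ would meet $S$, omit firm 1, and have $\partial U\cap E_b=\emptyset$. Noiseless data from $\psi=0$ and from $\psi=\one_U$ would then give $Z_b$ the same law, contradicting unbiasedness. Hence each $E_b$ contains a tree that contains $S$.

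(b) Independent unbiased estimators are orthogonal, and the converse in Theorem \ref{thm:main} uses only outcomes equal to $\pm K$. So $M\le\lambda(S)$ is necessary.

For sufficiency, let $p=|S|-1$ and let $\hat\psi_{bj}$ be the entry for firm $j$ in \eqref{eq:branch}. Given $y$, draw firms $j_b\in S\setminus\{1\}$ and signs $\sigma_b$, for $b\in[M]$, with joint probability
\[
(2p)^{-M}\,\E\Big[\prod_{b=1}^M\Big(1+\frac{p\,\sigma_b\hat\psi_{bj_b}}{\rho}\Big)\ \Big|\ y\Big].
\]
These numbers sum to one. They are positive for a large enough constant $\rho$, because the branches are uniformly bounded. By \eqref{eq:orth}, the unconditional probability is $\prod_b(1+p\sigma_b\psi_{j_b}/\rho)/(2p)$. The pairs $(j_b,\sigma_b)$ are therefore independent and identically distributed. Let $Z_b$ have entry $\sigma_b\rho$ for firm $j_b$ and zeros elsewhere. Then $\E[Z_b]=\psi_S$.
\end{proof}

The construction in (b) resembles a Bernoulli factory (Keane and O'Brien, 1994). It establishes existence but is far too noisy for applied use. Part (a) shows that weakening independence was the only way to improve on trees in the unrestricted model. For proper subsets $S$, even the guarantee $\tau(S)\ge\lfloor\lambda(S)/2\rfloor$ is a conjecture of Kriesell (2003). The best result I know of needs $\lambda(S)\ge5M+4$ to obtain $M$ trees (DeVos, McDonald, and Pivotto, 2016). Theorem \ref{thm:main} does not depend on this problem.

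Shrinkage escapes the obstruction in (a), because Kline's argument requires independence only among the estimates of a single firm. By Menger's theorem, each $j\in S\setminus\{1\}$ is joined to firm 1 by $\lambda(S)$ edge-disjoint paths. Summing the oriented outcomes along each path gives $\lambda(S)$ independent unbiased estimates of $\psi_j$. These can be published as a separate set of columns.

\section{Implications for the Veneto network}\label{sec:veneto}

Coverage depends only on the graph, so the gains can be read from Tables 1 and 2 of Kline (2025). I have not reanalyzed the microdata. Table \ref{tab} compares the number of firms that receive $M$ estimates under each method. Its last row lists the sizes of Kline's $M$-edge-connected components, to which Theorem \ref{thm:main} applies.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Estimates per firm ($M$) & 2 & 3 & 4 & 5 & 6\\
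\hline\hline
Prune-and-Pack & 21,565 & 11,145 & 3,128 & -- & --\\
\hline
Random worker splits (median) & 28,737 & 13,077 & 6,576 & -- & --\\
\hline
Orthogonal branches & 41,054 & 21,565 & 11,145 & 5,682 & 3,128\\
\hline
\end{tabular}
\caption{Firms covered, out of 73,933. A dash means no figure is reported.}\label{tab}
\end{table}

Coverage nearly doubles for second and third moments. It more than triples for the fourth moment and for the sampling variance of $\hat\mu_2$. Kline found that random splitting reached more firms than tree packing, at the price of a random target population. Orthogonal branches reach more firms than either, and their target population is fixed.

\section{Conclusion}

Edge connectivity, rather than the number of disjoint trees, determines how many moments of the fixed effects can be estimated without bias. All of these moments can be communicated with one published column per unit of connectivity, and at nearly the oracle's precision whenever that is possible.

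Three limitations remain. The constant in Theorem \ref{thm:precision}(a) is large, and I have not found the best power of $\delta$. That theorem covers only the case in which the whole network used for estimation is $M$-edge-connected. Finally, direct evaluation of \eqref{eq:branch} sums over $O(n^{M-1})$ omitted sets. For $M=2$ this requires only leverages and a few regressions, but four or more branches on a large network will call for faster algorithms.

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abowd, J., F. Kramarz, and D. Margolis (1999). High wage workers and high wage firms. \textit{Econometrica} 67.

Anatolyev, S. and M. S\o lvsten (2023). Testing many restrictions under heteroskedasticity. \textit{Journal of Econometrics} 236.

Ardila, F. and A. Postnikov (2010). Combinatorics and geometry of power ideals. \textit{Transactions of the AMS} 362.

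Chen, J., N. Deb, and N. Ignatiadis (2026). Normal approximations in nonparametric empirical Bayes. arXiv:2605.31599.

DeVos, M., J. McDonald, and I. Pivotto (2016). Packing Steiner trees. \textit{Journal of Combinatorial Theory B} 119.

Dharamshi, A., A. Neufeld, K. Motwani, L. Gao, D. Witten, and J. Bien (2025). Generalized data thinning using sufficient statistics. \textit{Journal of the American Statistical Association} 120.

Halmos, P. (1946). The theory of unbiased estimation. \textit{Annals of Mathematical Statistics} 17.

Holtz, O. and A. Ron (2011). Zonotopal algebra. \textit{Advances in Mathematics} 227.

Keane, M. and G. O'Brien (1994). A Bernoulli factory. \textit{ACM Transactions on Modeling and Computer Simulation} 4.

Kline, P. (2025). Branching fixed effects: A proposal for communicating uncertainty. arXiv:2512.08101.

Kline, P., R. Saggio, and M. S\o lvsten (2020). Leave-out estimation of variance components. \textit{Econometrica} 88.

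Koles\'ar, M., P. Min, W. Wang, and Y. Zhang (2026). Cluster-robust inference for quadratic forms. arXiv:2602.13537.

Kriesell, M. (2003). Edge-disjoint trees containing some given vertices in a graph. \textit{Journal of Combinatorial Theory B} 88.

Lempel, A., S. Even, and I. Cederbaum (1967). An algorithm for planarity testing of graphs. In \textit{Theory of Graphs}, Gordon and Breach.

Leonov, V. and A. Shiryaev (1959). On a method of calculation of semi-invariants. \textit{Theory of Probability and Its Applications} 4.

Mingo, J. and R. Speicher (2012). Sharp bounds for sums associated to graphs of matrices. \textit{Journal of Functional Analysis} 262.

Nash-Williams, C. (1961). Edge-disjoint spanning trees of finite graphs. \textit{Journal of the London Mathematical Society} 36.

Postnikov, A., B. Shapiro, and M. Shapiro (1999). Algebras of curvature forms on homogeneous manifolds. \textit{AMS Translations, Series 2}, 194.

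Tutte, W. (1961). On the problem of decomposing a graph into $n$ connected factors. \textit{Journal of the London Mathematical Society} 36.

Wu, C. F. J. (1986). Jackknife, bootstrap and other resampling methods in regression analysis. \textit{Annals of Statistics} 14.

\endgroup

\appendix
\section*{Appendix: Bounding products of branch errors}

This appendix uses the normalization in the proof of Theorem \ref{thm:precision}, so that $w_e=1$, $L=I$, and $\E[y_e^{2M}]\le1$. Let $X$ have rows $x_e'$. Then $P=XX'$ and $Q=I-P$ are orthogonal projections. The letter $C$ denotes a constant that depends only on $M$ and may change from line to line.

Call the index positions of an array its \textit{legs}. For a real or complex array with at least two legs, let $\|T\|_*$ be the largest operator norm among the matrices obtained by splitting the legs into two nonempty groups. An array is \textit{diagonal} if it vanishes unless all its indices agree. For a diagonal array, $\|T\|_*$ is the largest modulus of an entry. The first lemma adapts the input--output argument of Mingo and Speicher (2012).

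\begin{lem}\label{lem:net}
Form an array $T$ from $T_1,\dots,T_r$ by pairing some legs of different arrays and summing over each pair, leaving at least two legs unpaired. Regard the arrays as vertices and the pairs as edges. Suppose this graph is connected and that, after any one vertex is deleted, every remaining component has an unpaired leg. Then $\|T\|_*\le\prod_i\|T_i\|_*$.
\end{lem}
\begin{proof}
Split the unpaired legs into nonempty sets of inputs and outputs. Add a source vertex attached to the inputs, a sink attached to the outputs, and an edge from the source to the sink. The hypotheses make the enlarged graph 2-vertex-connected. By the $st$-numbering theorem (Lempel, Even, and Cederbaum, 1967), its vertices can be ordered from the source to the sink so that every other vertex has both an earlier and a later neighbor.

View $T_i$ as a linear map from its legs leading to earlier vertices to its legs leading to later ones. Both groups are nonempty, so this map has norm at most $\|T_i\|_*$. The map $T$ is the composition of these maps in order, each tensored with an identity.
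\end{proof}

For $0\le m\le M-1$, let $\Gamma_m[t,f_1,\dots,f_m,e]$ be entry $t$ of the vector $(D_{f_1}\cdots D_{f_m}c_e)(\emptyset)$.

\begin{lem}\label{lem:gamma}
$\|\Gamma_m\|_*\le C\delta^{-C}$.
\end{lem}
\begin{proof}
We have $\Gamma_0=X'$, so let $m\ge1$. For $|A|\le M-1$, the eigenvalues of the block $Q_{AA}$ lie in $[\delta,1]$. Let $H(A)$ be the $n\times n$ matrix with $Q_{AA}^{-1}$ in its $A\times A$ block and zeros elsewhere. By the Woodbury identity, the matrix with columns $c_e(A)$ is $X'-X'H(A)Q$.

Suppose first that $f_1,\dots,f_m$ are distinct, and let $\Pi$ be the symmetric $m\times m$ matrix with entries $\Pi_{kl}=P_{f_kf_l}$. Then
\[
\Gamma_m[t,f_1,\dots,f_m,e]=-\sum_{i,j=1}^mX_{f_it}\,\Phi_{ij}(\Pi)\,Q_{f_je},
\]
where
\[
\Phi_{ij}(\Pi)=\sum_{\{i,j\}\subseteq F\subseteq[m]}(-1)^{m-|F|}\big[(I-\Pi_{FF})^{-1}\big]_{ij}.
\]
Write $\Phi_{ij}=N_{ij}/\Delta$, with $\Delta=\prod_{\emptyset\ne F\subseteq[m]}\det(I-\Pi_{FF})$. The numerator $N_{ij}$ is a fixed polynomial in the variables $\Pi_{kl}$, $k\le l$. At the matrices $\Pi$ that arise, $\Delta\ge\delta_0:=\delta^{m2^m}$.

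\textit{The numerator.} Split $[m]$ into two nonempty groups and set all entries of $\Pi$ between them to zero. Then $\Phi_{ij}=0$. Indeed, if $i$ and $j$ are in different groups, every term vanishes. If they are in the same group, pick $k$ in the other group, and the terms for $F\not\ni k$ and $F\cup\{k\}$ cancel. Consequently, every monomial of $N_{ij}$ contains an entry crossing each such split. Its off-diagonal factors therefore form a connected graph on $[m]$.

\textit{The denominator.} Fix a smooth function $\rho$ on $\R$, bounded together with each of its derivatives, with $\rho(u)=1/u$ for $u\ge1$. Fix a smooth compactly supported function $\chi$ that equals one when all $|\Pi_{kl}|\le1$. Then $\varphi=\chi\,\delta_0^{-1}\rho(\Delta/\delta_0)$ equals $1/\Delta$ at the matrices that arise. Its derivatives up to any order depending only on $M$ are bounded by $C\delta^{-C}$. Fourier inversion gives
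\[
\varphi(\Pi)=\int\tilde\varphi(\xi)\prod_{k\le l}\exp(\mathrm i\,\xi_{kl}\Pi_{kl})\,d\xi,
\qquad\int|\tilde\varphi(\xi)|\,(1+|\xi|)^{m^2}d\xi\le C\delta^{-C}.
\]
A factor with $k=l$ is a function of $f_k$ alone, with modulus one. For $k<l$ and $u=\xi_{kl}$, write $\exp(\mathrm iuP_{fg})=1+W_{fg}$. The entries of $W-\mathrm iuP$ are at most $u^2P_{fg}^2/2$ in modulus, and $\sum_gP_{fg}^2=P_{ff}\le1$. Bounding the operator norm by absolute row and column sums gives $\|W\|\le|u|+u^2/2$.

\textit{Assembling the pieces.} The indicator that the $f_k$ are distinct is $\prod_{k<l}(1-I_{f_kf_l})$. Multiply out this indicator, the numerator, and the Fourier representation. This expresses $\Phi_{ij}$, set to zero on tuples with a repeated edge, as a mixture with total weight at most $C\delta^{-C}$ of arrays of the form
\[
\prod_{k=1}^md_k(f_k)\prod_{\text{links }\nu=\{k,l\}}W^{\nu}_{f_kf_l}.
\]
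Here $|d_k|\le1$, each matrix $W^\nu$ has norm at most one, and the links form a connected multigraph on $[m]$ without loops.

Represent $d_k$ by a diagonal array with one unpaired leg and one paired leg for each link at $k$. Using additional legs, attach $X$ to array $i$ and $Q$ to array $j$, leaving $t$ and $e$ unpaired. Every vertex of the resulting graph either has an unpaired leg or is adjacent to two distinct vertices that do. Lemma \ref{lem:net} now bounds the part of $\Gamma_m$ with distinct indices by $C\delta^{-C}$.

Finally, $D_f^2=-D_f$. On the tuples with any given pattern of equalities among $f_1,\dots,f_m$, the array $\Gamma_m$ is therefore, up to sign, a distinct-index array of lower order. It has the same representation with extra unpaired legs on the diagonal arrays. Summing over the patterns completes the proof.
\end{proof}

\begin{lem}\label{lem:chaos}
Let $\epsilon_b=\hat\psi_b-\psi$. For every nonempty $B\subseteq[M]$ and every array $T$ of order $|B|$,
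\[
\E\Big\langle T,\bigotimes_{b\in B}\epsilon_b\Big\rangle^2\le C\delta^{-C}\|T\|^2,
\]
where $\|T\|^2$ is the sum of squared entries.
\end{lem}
\begin{proof}
Put $\zeta^b_e=h^b_ey_e-x_e'\psi$. This variable has mean zero and $\E|\zeta^b_e|^{2M}\le C$. By \eqref{eq:unb}, $\sum_ec_e(A)x_e'\psi$ is the constant $\psi$ on the sets $A$ involved, and each $D_f$ annihilates constants. Expanding \eqref{eq:branch} thus gives
\begin{equation}\label{eq:eps}
\epsilon_b=\sum_{F\subseteq[b-1]}\ \sum_{(f_a)_{a\in F}}\ \sum_e\Gamma_{|F|}[\,\cdot\,,(f_a)_{a\in F},e]\ \zeta^b_e\prod_{a\in F}\eta^{ab}_{f_a}.
\end{equation}
The random factors within any one term are independent and have mean zero, since $\zeta^b_e$ involves only $y_e$ and signs $\eta^{bd}_e$ with $d>b$. Variables attached to different edges are also independent.

\textit{Step 1: cumulants.} Take $b_1,\dots,b_r$ with $2\le r\le2M$, allowing repetitions. Let $\kappa$ be the array of joint cumulants of $\epsilon_{b_1},\dots,\epsilon_{b_r}$. I claim that $\|\kappa\|_*\le C\delta^{-C}$.

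Substitute \eqref{eq:eps} and fix the set $F$ in each argument. The formula of Leonov and Shiryaev (1959) expresses the joint cumulant of $r$ products as a sum over partitions of all their factors. Only partitions whose blocks link the $r$ products into a connected whole appear, and each contributes the product of the joint cumulants of its blocks.

A block lying within a single product has cumulant zero, because its variables are independent with mean zero. For any other block, the cumulant vanishes unless all its edge indices agree. It is bounded by $C$, since the block contains at most $2M$ of the variables $\zeta$ and its other variables are signs. Each such block thus defines a diagonal array with $\|\cdot\|_*\le C$.

A surviving partition therefore contributes a connected network made of $r$ arrays $\Gamma$, each with an unpaired first leg, and diagonal arrays that are each adjacent to at least two of them. Lemmas \ref{lem:net} and \ref{lem:gamma} bound it by $C\delta^{-C}$. There are at most $C$ choices of the sets $F$ and the partition, which proves the claim.

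\textit{Step 2: moments.} The quantity to be bounded is the contraction of $T\otimes T$ with the joint moments of two copies of $(\epsilon_b)_{b\in B}$. Expand these moments in cumulants, summing over partitions of the $2|B|$ positions.

By Theorem \ref{thm:main}, all joint moments of errors from distinct branches vanish, and hence so do their joint cumulants. A partition can therefore contribute only if each of its blocks meets both copies. In that case, view the cumulant array of each block as a matrix from its positions in the first copy to its positions in the second. The contribution of the partition is the tensor product of these matrices, applied as a bilinear form to two copies of $T$ with reordered legs. By Step 1 it is at most $C\delta^{-C}\|T\|^2$ in absolute value. Summing over the at most $C$ partitions proves the lemma.
\end{proof}

\end{document}
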